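\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\DT}{\mathcal{D}_{\mathcal{T}}}
\newcommand{\zT}{\zeta_{\mathcal{T}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\im}{Im}

\title[A short proof of the tube formula]{A short proof of the tube formula for\\ fractal sprays and self-similar tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
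\keywords{Tube formula, fractal spray, complex dimensions, self-similar tiling.}
\subjclass[2020]{28A80, 28A75, 11M41}

\begin{document}

\begin{abstract}
Lapidus and Pearse expressed the inner tube volume of a fractal spray as a sum of residues over its complex dimensions, plus a distributional error term. We prove their theorem, with its error estimate and for every order of languidity, by two applications of the residue theorem and integration by parts. Every integral in the proof converges absolutely. No explicit formula for fractal strings, inversion theorem, renewal estimate or primitive of a distribution is used. The exact formula for self-similar tilings follows from the same contour identity, pointwise and on its largest range of validity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

This paper gives a short proof of the tube formula of Lapidus and Pearse \cite{LP}. For an open set $A\subseteq\bR^d$ of finite volume, the quantity to be computed is
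\[
  V(A,\eps)=\vol\{x\in A:\dist(x,\partial A)\le\eps\}.
\]
The classical model is Steiner's formula, by which the exterior $\eps$-neighbourhood of a convex body has volume $\sum_{k=0}^{d-1}c_k\eps^{d-k}$. Lapidus and Pearse considered a \emph{fractal spray}, a disjoint union of scaled copies $\ell_1G,\ell_2G,\dots$ of one open set $G$. They showed that the integers $k$ must then be supplemented by the poles of $\sum_\nu\ell_\nu^s$. The case $d=1$ is due to Lapidus and van Frankenhuijsen \cite[Thm.~8.1]{FGCD}.

Several proofs are known. The original one applies the extended distributional explicit formula of \cite[Ch.~5]{FGCD} to $d+1$ auxiliary functions, and treats the residues and the error term in two appendices. Lapidus, Pearse and Winter \cite{LPW} obtained pointwise formulas for arbitrary generators. Lapidus, Radunovi\'c and \v{Z}ubrini\'c \cite{LRZ} treat the much larger class of relative fractal drums. They use Mellin inversion to prove pointwise formulas for iterated primitives of the tube function, and derive the distributional formula from these.

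Deniz, Ko\c{c}ak, \"Ozdemir and \"Ureyen found two shorter arguments for the special case of self-similar sprays whose similarity dimension $D$ satisfies $d-1<D<d$. In \cite{DKOU1}, which is the closest precursor of our proof, they write the tube volume of each tile as an inverse Mellin transform and sum over the tiles. The interchange of sum and integral occupies an appendix, and the bounds on the zeta function are quoted from \cite{FGCD}. In \cite{DKOU2}, the shortest treatment known to us, they transform a functional equation instead. That argument quotes a renewal estimate and the Mellin inversion theorem, and refers to the literature for the passage from the integral to the series of residues.

\subsubsection*{The result}
The terms used in the following statement are defined in \S\ref{sec:zeta}, and the precise version is Theorem~\ref{thm:main}.

\begin{theorem}[{Lapidus and Pearse \cite[Thm.~7.4]{LP}}]
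If a fractal spray $\sT$ has a monophase generator and is languid on a screen $S$ with window $W$, then, as distributions on $(0,\infty)$,
\[
  V(\sT,\eps)=\sum_{\omega\in\DT(W)}\res\bigl(\zT(\eps,s);\omega\bigr)+\frac1{2\pi i}\int_S\zT(\eps,s)\,ds,
\]
and the last term is $O(\eps^{d-\sup S})$ as $\eps\to0^+$.
\end{theorem}

We also prove the versions without error term, for strongly languid sprays and for self-similar tilings \cite[Cor.~8.1, Thm.~8.3, Cor.~8.7]{LP}. These are true only for $\eps$ in a bounded range, and the ranges we obtain cannot be enlarged (Remark~\ref{rem:range}).

\subsubsection*{Strategy of the proof}
One residue computation writes the tube volume of a tile as an integral along a vertical line. We add these integrals, and a second residue computation moves part of the line onto the screen. Three choices remove the technical work from this plan.
\begin{enumerate}
\item We subtract the total volume and use a line to the \emph{right} of $d$. There $\sum\ell_\nu^s$ converges simply because the spray has finite volume. So $D$ never enters, and no preliminary estimate of $V(\sT,\eps)$ is needed. The pole at $s=d$ accounts for the subtracted constant.
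\item We keep the $d+1$ partial fractions in $\zT$ together. Each decays like $|s|^{-1}$, but their sum decays like $|s|^{-2}$. Summing over the tiles is then an instance of Fubini's theorem.
\item We apply the test function while the detour onto the screen is still finite. Its decay absorbs any polynomial growth, so there is no need to pass to primitives and differentiate back. The error estimate becomes a change of variable.
\end{enumerate}
Apart from elementary analysis, we use only the residue theorem, Fubini's theorem and Lebesgue's density theorem. The origins of the individual devices are given in Remark~\ref{rem:credit}.

\subsubsection*{Outline}
Definitions are collected in \S\ref{sec:zeta}. The proof of the main theorem consists of \S\ref{sec:gen}, which treats one tile, and \S\ref{ssec:proof}. The exact formulas are derived in \S\ref{sec:exact}. An example follows in \S\ref{sec:example}, and \S\ref{sec:remarks} comments on the hypotheses.

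\section{Sprays and Zeta Functions}\label{sec:zeta}

The notions in this section come from \cite{LP} and \cite[\S5.3]{FGCD}. We always write $s=\sigma+it$, and $C$ denotes a constant which may change from line to line.

\begin{defn}
Let $G\subseteq\bR^d$ be nonempty, bounded and open, with \emph{inradius} $g=\max_{x\in G}\dist(x,\partial G)$. The set $G$ is \emph{monophase} if there are constants $\kappa_k$ with
\[
  V(G,\eps)=\sum_{k=0}^{d-1}\kappa_k\eps^{d-k}\qquad(0<\eps<g).
\]
In this case we put
\[
  \kappa_d=-\vol(G),\qquad H(s)=\sum_{k=0}^d\kappa_k\frac{g^{s-k}}{s-k}.
\]
\end{defn}

\begin{defn}
A \emph{fractal spray} $\sT$ on the monophase \emph{generator} $G$ is a set of finite volume which is a disjoint union of \emph{tiles} congruent to $\ell_1G,\ell_2G,\dots$, where $\ell_\nu>0$. Its \emph{scaling} and \emph{tubular zeta functions} are\footnote{The $\ell_\nu$ are the similarity ratios of the tiles, as in the proofs and examples of \cite{LP}. The factor $\frac12$ in \cite[Def.~4.4]{LP} corresponds to taking $G=(0,2)$ for a string; see \cite[\S8.2]{LP}.}
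\[
  \zeta(s)=\sum_\nu\ell_\nu^s,\qquad \zT(\eps,s)=\eps^{d-s}\zeta(s)H(s).
\]
\end{defn}

A point of a tile is as far from $\partial\sT$ as from the boundary of that tile. Hence
\begin{equation}\label{eq:add}
  V(\sT,\eps)=\sum_\nu V(\ell_\nu G,\eps),\qquad \vol(\sT)=-\kappa_d\sum_\nu\ell_\nu^d .
\end{equation}
In particular, the series for $\zeta$ converges absolutely and uniformly for $\sigma\ge d$.

\begin{defn}\label{def:screen}
A \emph{screen} is a curve $S=\{f(t)+it:t\in\bR\}$, oriented upwards, where $f$ is real, bounded and Lipschitz, and $f(0)<d$ (see Remark~\ref{rem:screen}). Its \emph{window} is $W=\{s:\sigma\ge f(t)\}$, and $\sup S$ means $\sup f$. We require that $\zeta$ continue meromorphically to a neighbourhood of $W$. The set $\DT(W)$ of \emph{visible complex dimensions} consists of the points of $W$ which are poles of $\zeta$ or belong to $\{0,1,\dots,d-1\}$. If $\zeta$ is meromorphic on $\bC$, then $\DT$ denotes the set of all such points in $\bC$.
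\end{defn}

\begin{defn}
The spray is \emph{languid} of order $M$ on $S$ if there are heights $T_{-n}<0<T_n$, with $T_{\pm n}\to\pm\infty$ as $n\to\infty$, such that
\begin{align}
  |\zeta(s)|&\le C(1+|t|)^M &&\text{for $s\in W$ with $t=T_{\pm n}$, $n\ge1$,}\tag{L1}\\
  |\zeta(s)|&\le C|t|^M &&\text{for $s\in S$ with $|t|\ge1$.}\tag{L2}
\end{align}
\end{defn}

As in \cite{FGCD}, a sum of residues over $\DT(W)$ is the limit of the finite sums
\[
  \Sigma_n(\eps)=\sum_{\substack{\omega\in\DT(W)\\ T_{-n}<\im\omega<T_n}}\res\bigl(\zT(\eps,s);\omega\bigr).
\]
Each residue is a smooth function of $\eps$. Being an integral over a small circle, it commutes with integration against a test function, so it agrees with the distribution-valued residue of \cite{LP}.

\begin{defn}
For $\varphi\in C_c^\infty(0,\infty)$ put $\varphi_a(\eps)=a^{-1}\varphi(\eps/a)$. A distribution $\sR$ is $O(\eps^\alpha)$ as $\eps\to0^+$ if $\langle\sR,\varphi_a\rangle=O(a^\alpha)$ as $a\to0^+$, for every such $\varphi$.
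\end{defn}

\section{The Generator}\label{sec:gen}

Let $p(\eps)=\sum_{k=0}^d\kappa_k\eps^{d-k}$. Then $V(G,\eps)-\vol(G)$ equals $p(\eps)$ for $\eps<g$ and vanishes for $\eps\ge g$.

\begin{lemma}\label{lem:decay}
We have $|H(s)|\le Cg^\sigma|s|^{-2}$ for $|s|\ge d+1$.
\end{lemma}

\begin{proof}
Letting $\eps\uparrow g$ shows that $-p(g)$ is the volume of $E=\{x\in G:\dist(x,\partial G)=g\}$. Each $x\in E$ lies on the boundary of an open ball which misses $E$, namely the ball of radius $g$ about a nearest point of $\partial G$. So $E$ has no density points, and $p(g)=0$. This says that $\sum_k\kappa_kg^{-k}=0$, whence
\[
  g^{-s}H(s)=\sum_{k=0}^d\kappa_kg^{-k}\Bigl(\frac1{s-k}-\frac1s\Bigr)=O(|s|^{-2}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:tile}
For $c>d$ and all $\ell,\eps>0$,
\begin{equation}\label{eq:tile}
  V(\ell G,\eps)-\vol(\ell G)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\eps^{d-s}\ell^sH(s)\,ds .
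\end{equation}
\end{lemma}

\begin{proof}
For large $|s|$ the integrand is $O\bigl((\ell g/\eps)^\sigma|s|^{-2}\bigr)$. If $\eps\ge\ell g$, we may therefore close the line by large semicircles on the right. No pole is enclosed, and both sides of \eqref{eq:tile} are $0$. If $\eps<\ell g$, we close it on the left. The residues at $0,\dots,d$ add up to $\sum_k\kappa_k\ell^k\eps^{d-k}=\ell^dp(\eps/\ell)$, which is the left side of \eqref{eq:tile} by scaling.
\end{proof}

\section{The Tube Formula for Languid Sprays}\label{sec:main}

\subsection{Statement of the formula}

\begin{theorem}[Tube formula for fractal sprays]\label{thm:main}
Let $\sT$ be a fractal spray on a monophase generator, languid of some order $M$ on a screen $S$ which avoids $\DT(W)$. Then
\begin{equation}\label{eq:R}
  \langle\sR,\varphi\rangle=\frac1{2\pi i}\int_S\langle\zT(\cdot,s),\varphi\rangle\,ds,\qquad\varphi\in C_c^\infty(0,\infty),
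\end{equation}
converges absolutely and defines a distribution $\sR$. As distributions on $(0,\infty)$,
\begin{equation}\label{eq:main}
  V(\sT,\eps)=\sum_{\omega\in\DT(W)}\res\bigl(\zT(\eps,s);\omega\bigr)+\sR(\eps),
\end{equation}
and $\sR(\eps)=O(\eps^{d-\sup S})$ as $\eps\to0^+$.
\end{theorem}

\subsection{Proof of the formula}\label{ssec:proof}

Fix $c\ge d+1$ with $c>\sup S$. Let $\Gamma_n$ be the upward line $\sigma=c$ with a detour: at height $T_{-n}$ go left to $S$, follow $S$ up to height $T_n$, and go right to rejoin the line. The next lemma uses no growth condition.

\begin{lemma}\label{lem:detour}
If $\Gamma_n$ avoids $\DT(W)$, then for every $\eps>0$,
\begin{equation}\label{eq:detour}
  V(\sT,\eps)=\Sigma_n(\eps)+\frac1{2\pi i}\int_{\Gamma_n}\zT(\eps,s)\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Sum \eqref{eq:tile} over the tiles. Since $\sum\ell_\nu^c<\infty$ and $H$ is integrable on the line, Fubini's theorem gives
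\[
  V(\sT,\eps)-\vol(\sT)=\frac1{2\pi i}\int_{c-i\infty}^{c+i\infty}\zT(\eps,s)\,ds .
\]
Now apply the residue theorem to the bounded region between the line and the detour. It contains the complex dimensions counted in $\Sigma_n$ and one more pole of $\zT$, at $s=d$. As $\sigma\downarrow d$ we have $\zeta(\sigma)\to\sum\ell_\nu^d<\infty$, so $\zeta$ is regular at $d$. By \eqref{eq:add}, the residue of $\zT$ there is $\kappa_d\zeta(d)=-\vol(\sT)$, which cancels the constant on the left.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an integer $N\ge\max\{M,0\}$ and a compact interval $K\subseteq(0,\infty)$ with right endpoint $b$. For a test function $\varphi$ supported in $K$, put
\[
  \Phi(s)=\int_0^\infty\eps^{d-s}\varphi(\eps)\,d\eps,\qquad
  F(s)=\langle\zT(\cdot,s),\varphi\rangle=\zeta(s)H(s)\Phi(s).
\]
For $|t|\ge1$, integrating by parts $N$ times gives $|\Phi(s)|\le|t|^{-N}\int\eps^{d+N-\sigma}|\varphi^{(N)}(\eps)|\,d\eps$. Together with the trivial bound for $|t|\le1$, this yields
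\begin{equation}\label{eq:Phi}
  |\Phi(s)|\le C_K\|\varphi\|_{C^N}\,b^{-\sigma}(1+|t|)^{-N}\qquad(\sigma\le c).
\end{equation}
Combine this with Lemma~\ref{lem:decay}, (L1), (L2), and the bound $|\zeta|\le\zeta(c)$ on the line $\sigma=c$. We obtain
\begin{equation}\label{eq:F}
  |F(s)|\le C_K\|\varphi\|_{C^N}(1+|t|)^{-2}\qquad\text{on $S$ and on $\Gamma_n$,}
\end{equation}
uniformly for large $n$. (On the compact part of $S$ where $|t|\le d+1$, the function $\zeta H$ is bounded because it has no pole there.) Since $S$ is a Lipschitz graph, \eqref{eq:F} shows that \eqref{eq:R} converges absolutely and that $|\langle\sR,\varphi\rangle|\le C_K\|\varphi\|_{C^N}$. Thus $\sR$ is a distribution.

By (L1), the horizontal parts of $\Gamma_n$ contain no pole, so \eqref{eq:detour} holds. Its integrand is $O((1+|t|)^{-2})$ for fixed $n$, uniformly for $\eps\in K$. Integrating against $\varphi$ therefore gives
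\[
  \langle V(\sT,\cdot)-\Sigma_n,\varphi\rangle=\frac1{2\pi i}\int_{\Gamma_n}F(s)\,ds .
\]
Let $n\to\infty$. By \eqref{eq:F}, the integrals over the two vertical half-lines tend to $0$, and so do those over the two horizontal segments, whose lengths are bounded. The part along $S$ tends to $\langle\sR,\varphi\rangle$. This proves \eqref{eq:main}, including the convergence of the sum.

Finally, replacing $\varphi$ by $\varphi_a$ multiplies $\Phi(s)$ by $a^{d-s}$. Hence for $0<a\le1$,
\[
  |\langle\sR,\varphi_a\rangle|\le\frac{a^{d-\sup S}}{2\pi}\int_S|F(s)|\,|ds|.\qedhere
\]
\end{proof}

\section{Consequences: Exact Formulas and Self-Similar Tilings}\label{sec:exact}

A spray is \emph{strongly languid} if there are screens $S_m$, with $\sup S_m\to-\infty$ and a common Lipschitz constant, such that (L1) holds in each window $W_m$ and
\begin{equation}
  |\zeta(s)|\le CA^{|\sigma|}(1+|t|)^M\qquad(s\in S_m),\tag{L2$'$}
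\end{equation}
where $A>0$, $C$ and $M$ do not depend on $m$.

\begin{cor}\label{cor:strong}
For a strongly languid spray on a monophase generator,
\begin{equation}\label{eq:exact}
  V(\sT,\eps)=\sum_{\omega\in\DT}\res\bigl(\zT(\eps,s);\omega\bigr)
\end{equation}
as distributions on $(0,g/A)$, the sum being the limit of the sums over $\DT(W_m)$.
\end{cor}

\begin{proof}
For large $m$, Theorem~\ref{thm:main} applies to $S_m$. On $S_m$, Lemma~\ref{lem:decay}, \eqref{eq:Phi} and (L2$'$) give $|F(s)|\le C(Ab/g)^{|\sigma|}(1+|t|)^{-2}$, with $C$ independent of $m$. If $b<g/A$, the error term \eqref{eq:R} therefore tends to $0$ as $m\to\infty$.
\end{proof}

\subsection{Self-similar tilings}

Let $1>r_1\ge\dots\ge r_J>0$. A self-similar tiling with these ratios and generator $G$ is a spray whose $\ell_\nu$ are the products $r_{w_1}\cdots r_{w_k}$, one for each finite word $w$ in $1,\dots,J$, the empty word included. We need no other property of the tilings of \cite{LP}. Finite volume forces $\sum r_j^d<1$, and summing a geometric series gives
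\[
  \zeta(s)=1/P(s),\qquad P(s)=1-\sum_{j=1}^Jr_j^s .
\]

\begin{lemma}\label{lem:lines}
There are $\sigma_0>0$ and positive numbers $T_n\to\infty$ such that
\[
  |\zeta(s)|\le C\min\{1,r_J^{-\sigma}\}\qquad\text{whenever $\sigma\le-\sigma_0$ or $|t|\in\{T_1,T_2,\dots\}$.}
\]
\end{lemma}

\begin{proof}
Put $B(\sigma)=1+\sum_jr_j^\sigma$. It suffices to bound $|P|/B$ away from $0$ on these sets. We have $|P|/B\to1$ as $\sigma\to\pm\infty$, uniformly in $t$, because the term $1$ dominates at $+\infty$ and the terms with $r_j=r_J$ dominate at $-\infty$. This gives $\sigma_0$. Since $P$ has only countably many zeros, it also gives a line $t=\tau>0$ on which $|P|\ge2\delta B$ for some $\delta>0$.

The sequence $(r_1^{iq},\dots,r_J^{iq})$, $q=1,2,\dots$, has a convergent subsequence. Taking quotients of its terms, we find $q_n\to\infty$ with $|r_j^{iq_n}-1|\le\delta$ for all $j$. Then $|P(s+iq_n)-P(s)|\le\delta B(\sigma)$ for all $s$. So $|P|\ge\delta B$ on the line $t=T_n:=\tau+q_n$, and by conjugation on $t=-T_n$.
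\end{proof}

Thus a self-similar tiling is strongly languid, with $A=r_J$, $T_{-n}=-T_n$ and vertical screens, and Corollary~\ref{cor:strong} applies. Going back to \eqref{eq:detour} gives more.

\begin{theorem}[Tube formula for self-similar tilings]\label{thm:ss}
For a self-similar tiling with a monophase generator, \eqref{eq:exact} holds for every $\eps\in(0,g/r_J]$, the sum being the limit of the sums over $|\im\omega|<T_n$. The convergence is locally uniform, and hence also distributional.
\end{theorem}

\begin{proof}
Let $T_n>\max\{\sigma_0,d+1\}$. Apply Lemma~\ref{lem:detour} with $c=d+1$ and with the line $\sigma=-T_n$ as screen. Then $\Sigma_n$ contains every complex dimension with $|\im\omega|<T_n$. On all of $\Gamma_n$ we have $|\zeta(s)|\le Cr_J^{-\sigma}$ and $\sigma\le d+1$, so
\[
  |\zT(\eps,s)|\le C\eps^d\Bigl(\frac{g}{r_J\eps}\Bigr)^{\sigma}|s|^{-2}\le C\eps^{-1}|s|^{-2}.
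\]
Since $\int_{\Gamma_n}|s|^{-2}|ds|\le C/T_n$, we get $|V(\sT,\eps)-\Sigma_n(\eps)|\le C/(\eps T_n)$.
\end{proof}

Evaluating the residues gives the Steiner-type series of \cite[Thm.~1.2, Cor.~8.7]{LP}.

\begin{cor}\label{cor:simple}
If moreover the poles of $\zeta$ are simple and differ from $0,\dots,d-1$, then for $0<\eps\le g/r_J$,
\[
  V(\sT,\eps)=\sum_{P(\omega)=0}\res(\zeta;\omega)H(\omega)\,\eps^{d-\omega}+\sum_{k=0}^{d-1}\kappa_k\zeta(k)\,\eps^{d-k}.
\]
\end{cor}

\section{An Example}\label{sec:example}

The tiling of the Sierpinski gasket has three ratios equal to $\frac12$. Its generator is an equilateral triangle with $g=1/(4\sqrt3)$ and $p(\eps)=-3\sqrt3\,(g-\eps)^2$. Thus
\[
  \zeta(s)=\frac1{1-3\cdot2^{-s}},\qquad H(s)=\frac{6\sqrt3\,g^s}{s(s-1)(2-s)} .
\]
With $\omega_n=\log_23+2\pi in/\log2$, Corollary~\ref{cor:simple} gives, for $0<\eps\le2g$,
\[
  V(\sT,\eps)=\frac{6\sqrt3}{\log2}\sum_{n\in\mathbb Z}\frac{g^{\omega_n}\eps^{2-\omega_n}}{\omega_n(\omega_n-1)(2-\omega_n)}+\frac{3\sqrt3}2\eps^2-3\eps ,
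\]
in agreement with \cite[\S9.3]{LP}.

\section{Remarks on the Hypotheses and the Method}\label{sec:remarks}

\begin{remark}[Position of the screen]\label{rem:screen}
The condition $f(0)<d$ is implicit in \cite{LP}. By the usual convention a screen does not pass to the right of the abscissa of convergence of $\zeta$ (see \cite[\S3]{LPW}), which is at most $d$, and \cite[App.~B]{LP} takes the screen to avoid $d$. The condition is also necessary. If $f(0)=d$, the screen meets a pole of $H$. If $f(0)>d$, the detour does not enclose $d$, and our proof gives \eqref{eq:main} with the nonzero constant $\vol(\sT)$ added on the right.
\end{remark}

\begin{remark}[Range of the exact formula]\label{rem:range}
A restriction on the test functions in \eqref{eq:exact} is noted in \cite[Rem.~8.4]{LP}, where it is worded as a lower bound on their support. In the variable $\eps$ it must be an upper bound, and $g/r_J$ is the best one. To see this, take a self-similar tiling and put $Lu(\eps)=u(\eps)-\sum_jr_j^du(\eps/r_j)$. By \eqref{eq:add}, $LV(\sT,\cdot)=V(G,\cdot)$. On the other hand, $L$ multiplies $\eps^{d-s}$ by $P(s)$, so $L\Sigma_n(\eps)=\sum_{k<d}\kappa_k\eps^{d-k}$ for all $\eps>0$. Suppose that \eqref{eq:exact} held distributionally on $(0,b)$ with $b>g/r_J$, or on some half-line $(b,\infty)$. Then this polynomial would equal $\vol(G)$ on an interval, which is impossible because it vanishes at $0$. It follows that the range in Corollary~\ref{cor:strong} cannot be enlarged in general either.
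\end{remark}

\begin{remark}[Variants]
For finitely many generators one adds the formulas. For the generalized strings $\eta$ of \cite[Rem.~4.3]{LP} with $\int x^{-d}\,d|\eta|(x)<\infty$, one integrates \eqref{eq:tile}, with $\ell=1/x$, against $\eta$ instead of summing. If $M<1$, the integrand in \eqref{eq:detour} is $O(|t|^{M-2})$ on $S$ and on the horizontal segments, so one can let $n\to\infty$ without a test function. Then Theorem~\ref{thm:main} holds pointwise; compare \cite{LPW}.
\end{remark}

\begin{remark}[Sources]\label{rem:credit}
The formulas proved here belong to Lapidus and Pearse, and pointwise versions appear in \cite{DKOU1,LPW,DKOU2,LRZ}. The idea of summing a contour integral over the tiles is taken from \cite{DKOU1}, and $H$ is identified as a Mellin transform in \cite{DKOU1,DKOU2}. The relation $p(g)=0$ is recorded in \cite{LP,LPW}, and the decay it implies is visible in the form that \cite{LPW} gives to $\zT$. Lemma~\ref{lem:tile} is a variant of the absolutely convergent Perron integral and has the classical proof \cite[Ch.~II]{Ing}. Inserting a smooth weight before moving a contour is standard in analytic number theory \cite[Ch.~5]{IK}. The truncated window comes from \cite[\S5.3]{FGCD}. Lemma~\ref{lem:lines} is a form of \cite[Thm.~3.26]{FGCD}, proved here by Bohr's almost periodicity argument. The contribution of this paper is the route to the general theorem through the exact identity \eqref{eq:detour}.
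\end{remark}

\end{document}
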